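\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\mF}{\mathcal F}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The exact rate of ergodicity of self-attracting motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian particle in $\Rd$ is attracted, through a potential $W$, by its own normalized occupation measure. For radial, uniformly convex $W$ of polynomial growth, Kleptsyn and Kurtzmann proved that this measure converges, with a bound that decays more slowly than any power of $t$. We prove convergence for every even convex $W$ of polynomial growth that tends to infinity, and we find the true speed. Almost surely, the $p$-Wasserstein distance to the limit equals $t^{-1/\max\{2,\,p,\,d-2,\,1/\gamma\}+o(1)}$, where $\gamma>0$ is the spectral gap of the Hessian of the free energy. In every dimension $\gamma$ can be arbitrarily small, and without a growth condition there may be no polynomial rate.
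\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}

Let $B$ be a standard Brownian motion in $\Rd$ and let $W:\Rd\to\R$ be convex. We consider the solution, started from a given point, of
\begin{equation}\label{eq:sde}
\dd X_t=\sqrt2\,\dd B_t-\nabla W*\mu_t(X_t)\,\dd t,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,\dd s .
\end{equation}
Where $W$ is not differentiable, $\nabla W$ is the subgradient of least norm, and solutions are understood in the weak sense. If $\mu_t$ were frozen at a value $\mu$, the particle would equilibrate to
\[
\Pi(\mu)(\dd x)=Z(\mu)^{-1}e^{-W*\mu(x)}\,\dd x .
\]
So $\mu_t$ should approach a fixed point of $\Pi$. The equation is invariant under translations, hence the fixed points are not isolated and the limit is random. We ask for which convex $W$ the limit exists, and how fast it is reached.

Diffusions driven by their normalized occupation measure were introduced on compact manifolds by Bena\"im, Ledoux \& Raimond \cite{BLR}, who related them to the flow $\mu'=\Pi(\mu)-\mu$. Bena\"im \& Raimond used the free energy to study symmetric interactions \cite{BR3}, and proved a central limit theorem when the limit is deterministic and sufficiently stable \cite{BR4}. Still on compact manifolds, Holbach \& Raimond \cite{HR} gave almost sure polynomial upper bounds for convergence to the uniform law.

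For \eqref{eq:sde}, the reference result is due to Kleptsyn \& Kurtzmann \cite{KK}. They assume that $W$ is $C^2$, radial and uniformly convex, and that $W,\nabla W,\nabla^2W$ are bounded by a polynomial of degree $k$. They prove that $\mu_t$ converges almost surely to a random translate of a fixed density, with the Wasserstein bound
\begin{equation}\label{eq:KK}
O\big(\exp\{-a(\log t)^{1/(k+1)}\}\big).
\end{equation}
A bound of the same form appears in the later work of Aleksian, Del Moral, Kurtzmann \& Tugaut \cite{ADKT}. Polynomial upper bounds were obtained by Du, Jiang \& Li \cite{DJL} and by Cao \& Du \cite{CD} under monotonicity or weak interaction conditions; see also \cite{CP}. These conditions force the equilibrium to be unique, so they exclude \eqref{eq:sde}.

A related problem is the speed of convergence of the occupation measure of a \emph{Markov} diffusion. On compact manifolds it is $t^{-1/\max\{2,d-2\}}$, with a logarithmic correction when $d=4$; see Wang, Wu \& Zhu \cite{WWZ} and the references there. Bounds on non-compact spaces are given in \cite{Wa2,SWWZ,PP}.

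\subsection{Main results}

We write $\WW_p$ for the Wasserstein distance of order $p$, and $\mu(f)=\int f\,\dd\mu$. A measure and its density are denoted by the same letter.

\begin{theorem}[Main result]\label{t:main}
Suppose that $W:\Rd\to\R$
\begin{itemize}
\item[1)] is even;
\item[2)] is convex and tends to $+\infty$ at infinity;
\item[3)] is bounded above by a polynomial.
\end{itemize}
Then $\Pi$ has a unique fixed point $\rho$ with mean zero and finite moments. With $U=W*\rho$, the number
\begin{equation}\label{eq:gamma}
\gamma=\inf\Big\{1+\iint W(x-y)f(x)f(y)\,\rho(\dd x)\rho(\dd y):\ \rho(f^2)=1,\ \rho(f)=0,\ \rho(f\nabla U)=0\Big\}
\end{equation}
belongs to $(0,1]$. Almost surely there exists $c_\infty\in\Rd$ such that, for every $p\in[1,\infty)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac{\log\WW_p\big(\mu_t,\rho(\cdot-c_\infty)\big)}{\log t}=-\frac1{\max\{2,\ p,\ d-2,\ 1/\gamma\}} .
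\end{equation}
\end{theorem}

Thus \eqref{eq:KK} is replaced by a power of $t$, with a matching lower bound. Uniform convexity, radial symmetry and smoothness are no longer required.

When $\gamma$ is small we can be more precise. Let $L^2_0(\rho)$ be the space of square integrable functions with zero mean. We shall see that $1-\gamma$ is the top of the spectrum, after removal of the eigenvalue $1$, of the compact operator
\begin{equation}\label{eq:K}
Kf=\rho\big(W*(f\rho)\big)-W*(f\rho),\qquad f\in L_0^2(\rho).
\end{equation}

\begin{theorem}\label{t:slow}
Under the assumptions of Theorem~\ref{t:main}, suppose that $\gamma<1/2$. There is a random function $\Phi\in\ker(K-(1-\gamma))$, almost surely non-zero, such that for every Lipschitz function $g$
\[
t^\gamma\big(\mu_t(g(\cdot-c_\infty))-\rho(g)\big)\longrightarrow\rho(g\Phi)\qquad\text{a.s.}
\]
If $1/\gamma>\max\{2,p,d-2\}$, then almost surely $t^\gamma\,\WW_p(\mu_t,\rho(\cdot-c_\infty))$ is bounded away from $0$ and $\infty$ as $t\to\infty$.
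\end{theorem}

One might hope for an exponent that does not depend on $W$, or for a polynomial rate without assumption 3). Both fail.

\begin{theorem}\label{t:examples}
In every dimension $d\ge1$ the following hold.
\begin{itemize}
\item[i)] For every $\eps>0$, some $W$ satisfying all the assumptions of \cite{KK}, with $k=3$, has $\gamma<\eps$.
\item[ii)] There is a radial, uniformly convex $W\in C^2(\Rd)$ for which the solution started at $0$ satisfies, almost surely,
$\limsup_{t\to\infty}\log\WW_1(\mu_t,\mu)/\log t\ge0$ for every probability measure $\mu$.
\end{itemize}
\end{theorem}

\begin{remark}
Assumption 1) cannot be dropped, by the example in \cite[Appendix 2]{KK}. An even convex function that does not tend to infinity is constant along some direction, and the corresponding coordinate of $X$ is then a Brownian motion. So, among even convex potentials of polynomial growth, Theorem~\ref{t:main} covers exactly those for which $\mu_t$ converges to a probability measure. We do not identify the factor $t^{o(1)}$ outside the range of Theorem~\ref{t:slow}. Nor do we decide whether convergence, with no rate, survives without assumption 3).
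\end{remark}

\begin{remark}
For quadratic $W$, the operator $K$ has rank $d$, so $\gamma=1$. For $d=1$ and $W(x)=|x|$, one has $\rho(x)=\frac14\cosh^{-2}(x/2)$ and $(Kf)''=-2\rho f$. The $n$-th Legendre polynomial in $\tanh(x/2)$ solves $f''=-n(n+1)\rho f$. Hence the eigenvalues of $K$ are $2/(n(n+1))$, $n\ge1$, and $\gamma=2/3$.
\end{remark}

\subsection{Outline of the proof and physical interpretation}

\subsubsection{Averaging}
An energy inequality keeps $X_t$ within distance $O(\log^2t)$ of the origin. On that scale, a convex potential mixes in a time polynomial in $\log t$. It follows that $\mu_t$ is weakly close, at order $t^{-1/2+o(1)}$, to the absolutely continuous measure $\nu_t=\frac1t\int_0^t\Pi(\mu_s)\,\dd s$. This splitting goes back to \cite{BLR,BR4}.

\subsubsection{Free energy and linearization}
As in \cite{BR3,KK}, the free energy serves as a Lyapunov function. We use it only to bring $\nu_t$ close to a translate of $\rho$ at some large time. After that we linearize. The linearized flow has $d$ neutral directions, the translations. All the others are contracted at least like $t^{-\gamma+o(1)}$.

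The competition between $\gamma$ and $1/2$ is familiar from finite-dimensional stochastic approximation \cite{Zh}. So is the principle that noise prevents convergence along an exceptional set of trajectories \cite{Pe}; here it gives $\Phi\ne0$.

\subsubsection{The four exponents}
Each term in \eqref{eq:main} has its own cause. The term $2$ comes from Gaussian fluctuations. The term $p$ comes from regions of mass about $1/t$ that have not yet been visited. The term $d-2$ comes from the holes left by a Brownian path. The term $1/\gamma$ comes from the memory of early fluctuations.

Here is a heuristic reason why that memory can be long. Think of $\rho$ as a gas, and let $W$ become very steep at a large distance. The outermost particles then build a stiff container around the gas. Moving the bulk and the container together is a symmetry. Moving the bulk inside the container is not a symmetry, but it costs almost no free energy, so it relaxes very slowly.

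\subsection{Outline of the paper}
Section~\ref{s:prelim} contains the a priori bound and the analytic tools. Theorems~\ref{t:main} and~\ref{t:slow} are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:examples} in the two appendices.

\section{Preliminaries}\label{s:prelim}

Unless stated otherwise, $W$ satisfies 1)--3). We normalize $W(0)=0$, so that $W\ge0$. By convexity there are $a,a',C>0$ and an integer $k\ge1$ such that
\begin{equation}\label{eq:W}
W(x)\ge a|x|-a',\qquad W(x)+|\nabla W(x)|\le CP(x),\qquad P(x):=(1+|x|)^k .
\end{equation}
For a signed measure $\sigma$ put
\[
\|\sigma\|=\int P\,\dd|\sigma|,\qquad |\sigma|_*=\sup_x\frac{|W*\sigma(x)|}{P(x)^2}\le C\|\sigma\| .
\]
Let $\mM_0$ be the Banach space of measures with zero mass and finite norm $\|\cdot\|$. Let $\mK_M$ be the convex set of probability measures of norm at most $M$. The closed ball of radius $R$ about $0$ is $\BB_R$.

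A function is \emph{tame} if it is locally Lipschitz and it grows at most polynomially, together with its gradient. It is \emph{smoothly tame} if it is $C^\infty$ and its derivatives of all orders are tame. We write $x_t\preceq y_t$ if, almost surely, $|x_t|=O(t^\eps y_t)$ for every $\eps>0$. In almost sure estimates, constants may depend on the trajectory.

We shall use the following Poincar\'e inequality. If $\lambda$ is a log-concave probability measure, $z\in\Rd$ and $1\le r<\infty$, then
\begin{equation}\label{eq:poinc}
\|f-\lambda(f)\|_{L^r(\lambda)}\le C_r\,\lambda(|\cdot-z|^2)^{1/2}\,\|\nabla f\|_{L^r(\lambda)} .
\end{equation}
The case $r=1$ is due to Kannan, Lov\'asz \& Simonovits \cite{KLS} and Bobkov \cite{Bo}. It implies the other cases \cite{BH}.

\subsection{Existence and an a priori bound}

Let $m_t$ be the mean of $\mu_t$, and set
\[
Y_t=X_t-m_t,\quad U_t=W*\mu_t,\quad b_t=\nabla W*\mu_t,\quad \mE(\mu)=\frac12\iint W(x-y)\,\mu(\dd x)\mu(\dd y).
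\]
Then $\dot m_t=Y_t/t$, and $b_t(x)$ is a subgradient of $U_t$ at $x$. Integrating the subgradient inequality against $\mu_t$, and using Jensen's inequality, we get
\begin{equation}\label{eq:conv}
b_t(x)\cdot(x-m_t)\ge U_t(x)-2\mE(\mu_t),\qquad U_t(x)\ge a|x-m_t|-a' .
\end{equation}

\begin{proposition}\label{p:apriori}
Under assumptions 1) and 2) alone, \eqref{eq:sde} has a global weak solution, unique in law. Almost surely $|X_t|=O(\log^2t)$.
\end{proposition}

\begin{proof}
The drift is bounded as long as the path is, including near $t=0$. Girsanov's theorem therefore gives existence and uniqueness in law up to explosion. (For $W\in C^2$ the drift is locally Lipschitz in the path, and the solution is strong.)

Differentiating $t^2\mE(\mu_t)$ and using \eqref{eq:conv} gives
\[
t\frac{\dd}{\dd t}\mE(\mu_t)=U_t(X_t)-2\mE(\mu_t)\le b_t(X_t)\cdot Y_t .
\]
Start from a positive stopping time before explosion, and let $\dd M_t=\sqrt2\,t^{-1}Y_t\cdot\dd B_t$. It\^o's formula yields
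\[
\dd\Big(\mE(\mu_t)+\frac{|Y_t|^2}{2t}\Big)\le\frac dt\,\dd t+\dd M_t-\frac34\,\dd\langle M\rangle_t .
\]
The process $\exp\{\frac32(M-\frac34\langle M\rangle)\}$ is a positive local martingale, so it is almost surely bounded. Hence $Y$, and then $m$, are bounded on bounded time intervals, and there is no explosion. Moreover $\mE(\mu_t)\le d\log t+O(1)$.

By \eqref{eq:conv}, for large $t$ the drift of $|Y_t|$ is at most $-a/2$ whenever $|Y_t|\ge C\log t$. Consequently, for a one-dimensional Brownian motion $\beta$,
\[
|Y_t|\le O(\log t)+\sup_{s\le t}\Big(\sqrt2(\beta_t-\beta_s)-\frac a2(t-s)\Big).
\]
The maximum of the last term over $t\in[n,n+1]$ has an exponential tail, uniformly in $n$. By Borel--Cantelli, $|Y_t|=O(\log t)$. Integrating $\dot m_t=Y_t/t$ finishes the proof.
\end{proof}

\subsection{Free energy functional}

Let $\nu$ be a probability measure with finite first moment and mean $\bar\nu$. Put $\mH(\nu)=\int\nu\log\nu$ and $\mF=\mH+\mE$, and let $\mH(\cdot|\cdot)$ denote relative entropy. We have $2\mE(\nu)\ge a\,\nu(|x-\bar\nu|)-a'$. Comparison with a density proportional to $e^{-a|x-\bar\nu|/4}$ gives $\mH(\nu)\ge-\frac a4\nu(|x-\bar\nu|)-C$. Therefore
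\begin{equation}\label{eq:coerc}
\mF(\nu)\ge\tfrac12\mE(\nu)-C\ge\tfrac a4\,\nu(|x-\bar\nu|)-C' .
\end{equation}
On sets with bounded first moment, $\mF$ is weakly lower semicontinuous; to see this, express $\mH$ through the entropy relative to $ce^{-\sqrt{|x|}}$. Finally, if $\pi\propto e^{-V}$ and all terms are finite, then
\begin{equation}\label{eq:gibbs}
\mH(\pi)-\mH(\nu)+(\pi-\nu)(V)=-\mH(\nu|\pi).
\end{equation}

The next lemma follows McCann's displacement convexity argument \cite{MC}. We include a proof because $W$ need not be strictly convex.

\begin{lemma}\label{l:rho}
The map $\Pi$ has a unique fixed point $\rho$ with mean zero and finite norm. It is even and log-concave, it has exponential tails, and $U=W*\rho$ is smoothly tame. The minimizers of $\mF$ are the translates of $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:coerc} and semicontinuity, $\mF$ has a minimizer $\nu$. The function $W*\nu$ is finite $\nu$-a.e.\ and is at least $a|x|-C$. So $\pi=\Pi(\nu)$ is well defined and has exponential tails. By convexity of $\mH$ and \eqref{eq:gibbs},
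\[
\mF((1-\eps)\nu+\eps\pi)\le\mF(\nu)-\eps\mH(\nu|\pi)+O(\eps^2).
\]
Hence $\nu=\pi$.

For any fixed point $\rho$ of finite norm, $\rho\le Ce^{-a|x|}$ and $\partial^\alpha\nabla U=\nabla W*\partial^\alpha\rho$. By induction $U$ is smooth, and each of its derivatives is $O(P)$.

Let $\rho_0,\rho_1$ be two such fixed points, and let $\nabla\varphi$ be the Brenier map from $\rho_0$ to $\rho_1$. Its inverse is $\nabla\varphi^*$. Both convex functions are finite everywhere, and their distributional Hessians are positive measures. Integrate by parts, then use that $\nabla W$ is odd and $W$ is convex:
\begin{align*}
\int\rho_0\,\dd(\Delta\varphi)-d&=\int(\nabla\varphi(x)-x)\cdot\nabla W*\rho_0(x)\,\rho_0(\dd x)\\
&=\frac12\iint\nabla W(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)-x+y\big)\rho_0(\dd x)\rho_0(\dd y)\\
&\le\mE(\rho_1)-\mE(\rho_0).
\end{align*}
Adding the symmetric inequality gives $\int\rho_0\,\dd(\Delta\varphi)+\int\rho_1\,\dd(\Delta\varphi^*)\le2d$.

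Let $H$ be the almost everywhere Hessian of $\varphi$. That of $\varphi^*$ at $\nabla\varphi(x)$ is $H(x)^{-1}$ for a.e.\ $x$ \cite{MC}. So the absolutely continuous parts contribute $\rho_0(\operatorname{tr}(H+H^{-1}))\ge2d$. Thus $H=I$ a.e., the singular parts vanish, and $\nabla\varphi$ is a translation. Evenness of $\rho$ follows from uniqueness.
\end{proof}

\subsection{Linearization of $\Pi$}

The operator $K$ in \eqref{eq:K} is self-adjoint and Hilbert--Schmidt on $L^2_0(\rho)$. The quantity minimized in \eqref{eq:gamma} is $\langle f,(I-K)f\rangle$. If $K\phi=\lambda\phi$ with $\lambda\ne0$, the induction used above shows that $\phi$ is smooth, and that it and each of its derivatives are $O(P)$. Put $\mL=\Delta-\nabla U\cdot\nabla$.

\begin{lemma}\label{l:gap}
We have $K\le I$ and $\ker(I-K)=\{w\cdot\nabla U:w\in\Rd\}$. Consequently $0<\gamma\le1$.
\end{lemma}

\begin{proof}
Since $\rho\,\partial_iU=-\partial_i\rho$, we have $K\partial_iU=\partial_iU$. For the rest we use the $L^2$ method, as in \cite{CFM}. The functions $f=-\mL u$ with $u\in C_c^\infty$ are dense in $L^2_0(\rho)$ (see \cite{CFM}), and Bochner's formula gives
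\[
\rho(f^2)=\rho(\|\nabla^2u\|^2_{HS})+\rho(\nabla u\cdot\nabla^2U\,\nabla u).
\]
As $f\rho=-\operatorname{div}(\rho\nabla u)$, two integrations by parts and the Cauchy--Schwarz inequality give
\[
\langle f,Kf\rangle=\iint\nabla u(x)\cdot\nabla^2W(x-y)\nabla u(y)\,\rho(\dd x)\rho(\dd y)\le\rho(\nabla u\cdot\nabla^2U\,\nabla u).
\]
For non-smooth $W$, the inequality between the outer terms follows by mollifying $W$ with $\rho$ and $f$ fixed. By \eqref{eq:poinc}, and since $\rho(\nabla u)=\rho(xf)$,
\[
\langle f,(I-K)f\rangle\ge\rho(\|\nabla^2u\|_{HS}^2)\ge c\,\rho\big(|\nabla u-\rho(xf)|^2\big).
\]
Hence $K\le I$.

Suppose $Kf=f$, and take $-\mL u_n\to f$. The last inequality shows that $\nabla u_n\to w:=\rho(xf)$ in $L^2(\rho)$. So $\rho(fg)=\rho(w\cdot\nabla g)$ for all $g\in C_c^\infty$, that is, $f=w\cdot\nabla U$. The bounds on $\gamma$ follow from the compactness of $K$.
\end{proof}

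Define $A\sigma=(\rho(W*\sigma)-W*\sigma)\rho$. Then $\|A\sigma\|\le C|\sigma|_*$ and $A(f\rho)=(Kf)\rho$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
(A\sigma)(\phi)=\lambda\,\sigma(\phi)\qquad\text{if }\sigma\in\mM_0,\ K\phi=\lambda\phi,\ \lambda\neq0 .
\end{equation}

\begin{lemma}\label{l:Pi}
For $\mu,\mu'\in\mK_M$, and with $C$ depending on $M$,
\begin{gather*}
\Big|\log\frac{\Pi(\mu)}{\Pi(\mu')}\Big|\le CP^2|\mu-\mu'|_*,\qquad\|\Pi(\mu)-\Pi(\mu')\|\le C|\mu-\mu'|_*,\\
\|\Pi(\mu)-\Pi(\mu')-A(\mu-\mu')\|\le C\big(|\mu-\rho|_*+|\mu'-\rho|_*\big)|\mu-\mu'|_* .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\rho\in\mK_M$. On $\mK_M$ we have $a|x|-C\le W*\mu\le CP$, hence $\Pi(\mu)\le Ce^{-a|x|}$. The derivative of $\log\Pi$ at $\mu$ in a direction $\sigma$ is $\Pi(\mu)(W*\sigma)-W*\sigma$, which is bounded by $CP^2|\sigma|_*$. The second derivative of $\Pi$ in directions $\sigma,\sigma'$ is therefore bounded by $CP^4e^{-a|x|}|\sigma|_*|\sigma'|_*$. It remains to integrate along segments in $\mK_M$.
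\end{proof}

Let $\mathsf P_0\sigma=\sum_i\sigma(\phi_i)\phi_i\rho$, where $(\phi_i)$ is an orthonormal basis of $\ker(K-I)$. If $\gamma<1$, define $\mathsf P_1$ in the same way from $\ker(K-(1-\gamma))$. These are bounded projections on $\mM_0$ that commute with $A$.

\begin{lemma}\label{l:S}
On $\mM_0$, the semigroup $S_\theta=e^{\theta(A-I)}$ satisfies $S_\theta=\mathsf P_0+O((1+\theta)e^{-\gamma\theta})$. If $\gamma<1$, then $S_\theta=\mathsf P_0+e^{-\gamma\theta}\mathsf P_1+O(e^{-\gamma'\theta})$ for some $\gamma'>\gamma$.
\end{lemma}

\begin{proof}
Write $A\sigma=f\rho$, so that $\|f\|_{L^2(\rho)}\le C\|\sigma\|$. The exponential series gives
\[
S_\theta\sigma=e^{-\theta}\sigma+e^{-\theta}\int_0^\theta(e^{sK}f)\rho\,\dd s .
\]
Now apply the spectral theorem to $K$, together with \eqref{eq:dual} and the bound $\|g\rho\|\le C\|g\|_{L^2(\rho)}$.
\end{proof}

\subsection{Diffusions in a frozen potential}

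\begin{lemma}\label{l:mix}
Let $V:\Rd\to\R$ be convex, let $\pi\propto e^{-V}$ be a probability measure, and let $b$ be a Borel subgradient field of $V$. If $\dd Z_u=\sqrt2\,\dd B_u-b(Z_u)\dd u$ and $Z_0=x$, then for $u\ge1$
\[
|\E f(Z_u)-\pi(f)|\le\exp\Big(\frac14\pi(|x-\cdot|^2)-\frac{c\,(u-1)}{\pi(|\cdot|^2)}\Big)\|f\|_{L^2(\pi)},
\]
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
First let $V$ be smooth, and let $\mathsf T_u$ be the semigroup. Wang's Harnack inequality \cite{Wa} states that $(\mathsf T_1g(x))^2\le e^{|x-y|^2/2}\,\mathsf T_1(g^2)(y)$. Divide by the exponential, integrate against $\pi(\dd y)$ and use Jensen's inequality. This gives $|\mathsf T_1g(x)|\le e^{\pi(|x-\cdot|^2)/4}\|g\|_{L^2(\pi)}$. Take $g=\mathsf T_{u-1}f-\pi(f)$ and apply \eqref{eq:poinc} with $r=2$.

In general, let $Z^\delta$ be the solution for a mollification $V^\delta$, driven by the same $B$. By convexity,
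\[
\tfrac12\tfrac{\dd}{\dd u}|Z_u-Z_u^\delta|^2\le|V-V^\delta|(Z_u)+|V-V^\delta|(Z^\delta_u).
\]
So $Z^\delta_u\to Z_u$. The estimate passes to the limit for bounded continuous $f$, and then extends to $L^2(\pi)$.
\end{proof}

\begin{corollary}\label{c:poisson}
If $\phi$ is smoothly tame and $\rho(\phi)=0$, then $\phi=-\mL g$ for a smoothly tame $g$.
\end{corollary}

\begin{proof}
Take $V=U$ and $g=\int_0^\infty\mathsf T_u\phi\,\dd u$. Since $\mL(1+|x|^2)^n\le C_n$, we have $|\mathsf T_u\phi(x)|\le C((1+|x|^2)^n+u)$ for some $n$. Use this for $u\le C(1+|x|^2)$, and Lemma~\ref{l:mix} for larger $u$. It follows that $g$ has polynomial growth and solves the equation. Interior elliptic estimates, on balls about $x$ of radius $1/P(x)$, bound its derivatives.
\end{proof}

\subsection{A transport estimate}

For two measures of equal mass, $\WW_q^q$ denotes the least transport cost for $|x-y|^q$. It is subadditive. The next lemma is a truncated form of an inequality of Ledoux \cite{Le}, whose Hopf--Lax argument we follow.

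\begin{lemma}\label{l:transport}
Let $q\ge2$. Let $\lambda$ be a finite measure with a log-concave density on a cube $Q$ of diameter $D$, and put $D_0^q=\inf_z\lambda(|\cdot-z|^q)/\lambda(Q)\le D^q$. If $h\ge0$ has $\lambda$-average $\bar h$, then
\[
\WW_q^q(h\lambda,\bar h\lambda)\le C_qD_0^q\,\lambda\big(\min\{|h-1|,1\}^q\big)+D^q\,\lambda\big((h-2)_+\big).
\]
\end{lemma}

\begin{proof}
Normalize $\lambda(Q)=1$. The last term pays for spreading out $(h-2)_+\lambda$, so we may assume $h\le2$. If $\bar h\le1/2$, the cost is at most $CD_0^q$ while $\|h-1\|_q\ge1/2$, and we are done. Otherwise $g=h/\bar h$ satisfies $\|g-1\|_q\le4\|h-1\|_q$, and it suffices to show that $\WW_q(g\lambda,\lambda)\le CD_0\|g-1\|_q$.

Let $f$ be bounded and Lipschitz, and let $f_s(x)=\inf_y\{f(y)+|x-y|^q/(qs^{q-1})\}$. Then $\partial_sf_s=-|\nabla f_s|^{q'}/q'$ a.e., where $q'=q/(q-1)$. Put $g_s=g+(1-s)^q(1-g)\ge(1-s)^q$. By \eqref{eq:poinc} and Young's inequality,
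\begin{align*}
\frac{\dd}{\dd s}\lambda(f_sg_s)&\le-\frac{(1-s)^q}{q'}\|\nabla f_s\|_{q'}^{q'}+C(1-s)^{q-1}D_0\|\nabla f_s\|_{q'}\|g-1\|_q\\
&\le CD_0^q\|g-1\|_q^q .
\end{align*}
Integrate over $s\in[0,1]$ and apply Kantorovich duality.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:slow}}

Both theorems follow from five propositions. We state these now and prove them in the following subsections. Put
\[
\pi_t=\Pi(\mu_t),\qquad\nu_t=\frac1t\int_0^t\pi_u\,\dd u,\qquad N_t=t(\mu_t-\nu_t),\qquad\kappa=\min\{\gamma,1/2\}.
\]
Let $(\mG_t)$ be the underlying filtration. To a large integer $T$ we attach
\[
R=\lceil\log^3T\rceil,\qquad\ell=R^{5k},\qquad R'=\ell^2,\qquad\tau=\inf\{t:|X_t|\ge R\}.
\]
By Proposition~\ref{p:apriori}, almost surely $\tau>T$ for all large $T$.

The letter $\Lambda$ stands for a fixed power of $\log T$, which may change from line to line. A quantity is \emph{negligible} if it is $O(T^{-n})$ for every $n$, uniformly in the times, functions and sets involved. Polynomially many events of negligible probability can thus be discarded, for all large $T$, by Borel--Cantelli.

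For $u\le\tau$, the bounds \eqref{eq:W} give
\begin{equation}\label{eq:rough}
\pi_u(x)\le\exp(CR^k-a|x|),\qquad\sup_{\BB_{2R'}}|b_u|\le\Lambda,\qquad\sup_{\BB_{R'}}\pi_u\le\Lambda .
\end{equation}
The third bound follows from the second, because $\pi_u$ has mass one. In particular, each moment of $\pi_u$ is at most $\Lambda$, and the complement of $\BB_{R'}$ contributes negligibly to it.

\begin{proposition}[Averaging]\label{p:aver}
Each of the following estimates holds for all $t\le T\wedge\tau$, outside an event of negligible probability.
\begin{itemize}
\item[i)] Let $0<\delta\le1$. Let $f_u(x)$ be progressively measurable, with $|f_u|\le\delta$ and $|f_u-f_s|\le(u-s)/s$ for $1\le s\le u\le\tau$. Then
\[
\Big|\int_0^t\big(f_u(X_u)-\pi_u(f_u)\big)\dd u\Big|\le\Lambda(\delta\sqrt T+1).
\]
\item[ii)] Let $Q\subset\BB_{R'}$ be a cube of side $r\in[1/T,1]$, and let $v=r^{\min\{d,2\}}$. Then
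\[
|N_t(Q)|\le\Lambda\big(\sqrt{v\,t\,\nu_t(Q)}+v\big).
\]
\end{itemize}
\end{proposition}

\begin{corollary}\label{c:aver}
For every tame $g$, uniformly in $|c|\le\log^4t$,
\[
(\mu_t-\nu_t)(g(\cdot-c))\preceq t^{-1/2},\qquad|(\mu_t-\nu_t)(\cdot+c)|_*\preceq t^{-1/2}.
\]
\end{corollary}

\begin{proof}
Suppose $|g|+|\nabla g|\le C(1+|x|)^n$. We claim that
\[
\sup_x\,(1+|x|)^{-n-1}|N_t(g(\cdot-x))|\preceq t^{1/2}.
\]
Take $T=\lceil t\rceil$. For $|x|\ge T$, the claim follows from the moment bounds. For $|x|\le T$, the same bounds allow us to replace $x$ by a nearest point of $T^{-1}\mathbb Z^d$. At each such point, apply part i) to $\one_{\BB_{R'}}g(\cdot-x)/(\Lambda(1+|x|)^n)$. The claim gives the first estimate. With $g=W$ and $n=k$ it gives the second.
\end{proof}

Once $c_\infty$ is defined, we write $\hat\sigma=\sigma(\cdot+c_\infty)$ for any measure $\sigma$.

\begin{proposition}[Weak convergence]\label{p:conv}
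Almost surely there exists $c_\infty$ such that
\[
\|\hat\nu_t-\rho\|+\|\hat\pi_t-\rho\|+|\hat\mu_t-\rho|_*+|m_t-c_\infty|\preceq t^{-\kappa}.
\]
Moreover $(\hat\mu_t-\rho)(g)\preceq t^{-\kappa}$ for every tame $g$. If $\gamma<1/2$, then $t^\gamma(\hat\nu_t-\rho)\to\Phi\rho$ in $\mM_0$ for a random $\Phi\in\ker(K-(1-\gamma))$, and every $\phi$ in this eigenspace satisfies
\begin{equation}\label{eq:xi}
t^\gamma\hat\mu_t(\phi)-\rho(\phi\Phi)\preceq t^{-\gamma}+t^{\gamma-1/2}.
\end{equation}
\end{proposition}

\begin{proposition}[Upper bound]\label{p:upper}
Let $q\ge\max\{2,d-2\}$ and $0<\kappa'\le1/2$. If $|\hat\mu_t-\rho|_*=O(t^{-\kappa'})$ a.s., then $\WW_q(\hat\mu_t,\rho)=O(t^{-\kappa'}+t^{\eps-1/q})$ a.s., for every $\eps>0$.
\end{proposition}

\begin{proposition}[The slow mode is excited]\label{p:atom}
Let $\gamma<1/2$ and $0\ne\phi\in\ker(K-(1-\gamma))$. Then the law of $\rho(\phi\Phi)$ has no atom.
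\end{proposition}

\begin{proposition}[Lower bounds]\label{p:lower}
Let $\eps>0$ and $p\ge1$. Almost surely, for all large $t$:
\begin{itemize}
\item[i)] $\WW_1(\hat\mu_t,\rho)\ge t^{-1/(d-2)-\eps}$, if $d\ge5$;
\item[ii)] $\WW_p(\hat\mu_t,\rho)\ge t^{-1/p-\eps}$;
\item[iii)] $\WW_1(\hat\mu_t,\rho)\ge t^{-1/2-\eps}$, if $\gamma\ge1/2$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:slow}]
The assertions on $\rho$ and $\gamma$ are Lemmas~\ref{l:rho} and~\ref{l:gap}. Let $q=\max\{2,p,d-2\}$, so that $\WW_1\le\WW_p\le\WW_q$.

If $\gamma\ge1/2$, Proposition~\ref{p:upper} applies with every $\kappa'<1/2$. It gives $\WW_p(\hat\mu_t,\rho)\le t^{-1/q+o(1)}$. Proposition~\ref{p:lower} gives the reverse bound.

Now let $\gamma<1/2$. Proposition~\ref{p:conv} and Corollary~\ref{c:aver} give the limit in Theorem~\ref{t:slow}. They also give $|\hat\mu_t-\rho|_*=O(t^{-\gamma})$, whence $\WW_p(\hat\mu_t,\rho)=O(t^{-\gamma}+t^{\eps-1/q})$. By Proposition~\ref{p:atom}, $\Phi\ne0$ almost surely. Testing against a countable family of Lipschitz functions that is dense in $L^2(\rho)$, we obtain $\liminf t^\gamma\WW_1(\hat\mu_t,\rho)>0$. Together with parts i) and ii) of Proposition~\ref{p:lower}, this proves \eqref{eq:main} and the rest of Theorem~\ref{t:slow}.

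By monotonicity in $p$, it suffices to have \eqref{eq:main} for rational $p$. So one null set serves for all $p$.
\end{proof}

\subsection{One-step estimate and averaging}

\begin{lemma}\label{l:step}
There is a power $\Lambda_0$ of $\log T$ with the following property. Let $\Lambda_0\le s\le T$, and condition on $\mG_s$, on the event $\{\tau>s\}$. Then $X$ leaves $\BB_{R'}$ before time $s+2\ell$ with negligible probability. Moreover, for Borel $0\le f\le1$ and $u\in[s+\ell,s+2\ell]$,
\[
\big|\E[f(X_u)\mid\mG_s]-\pi_s(f)\big|+\one_{\{u\le\tau\}}|\pi_u(f)-\pi_s(f)|\le\frac{\Lambda_0}s\,\pi_s(f)+\text{negligible}.
\]
\end{lemma}

\begin{proof}
Let $Z$ start from $X_s$ at time $s$ and move with the frozen drift $-b_s$. By \eqref{eq:rough}, $\pi_s(|\cdot|^2)\le CR^{2k}$. By Lemma~\ref{l:mix}, the law of $Z_u$ is within $\exp(CR^{2k}-cR^{3k})$ of $\pi_s$ in total variation. This is negligible.

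Stop $X$ and $Z$ when they leave $\BB_{R'}$, or at time $s+2\ell$. Until then, the drift fields differ by at most $\Lambda/s$ on $\BB_{R'}$. Also $x\cdot b_s(x)\ge-U_s(0)\ge-CR^k$. So, if $\Lambda_0$ is large enough, both $\sqrt{1+|X|^2}$ and $\sqrt{1+|Z|^2}$ have drift at most $CR^k$. Their martingale parts have bracket at most $4\ell$. Since $R'=\ell^2$, both exit probabilities are negligible.

By Girsanov's theorem, the laws of the two stopped processes are equivalent. Under either law, the logarithm of the density is a martingale with bracket at most $(\Lambda/s)^2$, plus or minus half that bracket. Hence its absolute value is at most $2R\Lambda/s$, outside a set that is negligible for both laws. This bounds the first term.

For the second term, note that $|U_u-U_s|\le\Lambda/s$ on $\BB_{R'}$ when $u\le\tau$. Both $\pi_u$ and $\pi_s$ give negligible mass to the complement of this ball.
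\end{proof}

\begin{proof}[Proof of Proposition \ref{p:aver}]
Let $I_j=[j\ell,(j+1)\ell]$ and $s_j=(j-1)\ell$, for those $j$ with $\Lambda_0\le s_j\le T$. The blocks $I_j\subset[0,t]$ cover $[0,t]$, except for two intervals of length at most $\Lambda$. We shall define $\mG_{s_{j+2}}$-measurable variables $\xi_j$, and put $\bar\xi_j=\E[\xi_j\mid\mG_{s_j}]$. Then $\xi_j-\bar\xi_j$ are martingale differences along even $j$, and also along odd $j$.

i) Take $\xi_j=\one_{\{\tau>s_j\}}\int_{I_j}f_{s_j}(X_u)\,\dd u$. If $I_j\subset[0,\tau]$, Lemma~\ref{l:step} shows that $\xi_j-\bar\xi_j$ differs from $\int_{I_j}(f_u(X_u)-\pi_u(f_u))\dd u$ by at most $\Lambda/s_j$. These errors and the two uncovered intervals contribute at most $\Lambda$ in total. Since $|\xi_j|\le\ell\delta$, the maximal form of Azuma's inequality bounds all partial sums of $\xi_j-\bar\xi_j$ by $CR\delta\sqrt{\ell T}$, outside a negligible event.

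ii) We first bound the time spent in $Q$ during one block. From any starting point, the mean time that $\sqrt2B$ spends in $Q$ before time $1$ is at most
\[
\int_0^1\min\{1,r^du^{-d/2}\}\,\dd u\le Cv\log T .
\]
By the Markov property, this time exceeds $Rv\log T$ with probability at most $2e^{-cR}$. Until $X$ leaves $\BB_{R'}$, its drift is at most $\Lambda$. On a time interval of length $\Lambda^{-2}$, the Girsanov density therefore has a bounded second moment. We apply Cauchy--Schwarz and add up such intervals. This yields a number $H=\Lambda v$ with the following property: conditionally on the past, and up to a negligible probability, $X$ spends at most time $H$ in $Q$ during a given interval of length $\ell$, before it leaves $\BB_{R'}$.

Also $\pi_u(Q)\le\Lambda v$ for $u\le\tau$, by \eqref{eq:rough}. So the uncovered intervals contribute at most $\Lambda v$.

Take $\xi_j=\one_{\{\tau>s_j\}}\min\{H,\int_{I_j}\one_Q(X_u)\dd u\}$. The truncation acts with negligible conditional probability. By Lemma~\ref{l:step}, $|\bar\xi_j-\int_{I_j}\pi_u(Q)\dd u|\le\Lambda v/s_j$ when $I_j\subset[0,\tau]$. It remains to bound the two martingales. Their increments are at most $H$. Over the blocks in $[0,t]$, their predictable variations satisfy
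\[
V\le H\sum\bar\xi_j\le H\big(t\nu_t(Q)+\Lambda v\big).
\]
Freedman's inequality \cite{Fr} states that such a martingale reaches absolute value $x$ while $V\le y$ with probability at most $2\exp(-x^2/(2y+2Hx))$. Apply it with $y=2^iH^2$ and $x=R\sqrt y$, for $0\le i\le1+\log_2T$. Outside a negligible event, both martingales are then at most $R(\sqrt{2V}+H)$ at all times. This proves ii).
\end{proof}

\subsection{Decrease of energy and convergence}

\begin{proof}[Proof of Proposition \ref{p:conv}]
\emph{Step 1: the energy.} Let $h_t=\frac1t\int_0^t\mH(\pi_u)\dd u$ and $G_t=h_t+\mE(\nu_t)$. By convexity $h_t\ge\mH(\nu_t)$, so $G_t\ge\mF(\nu_t)$. We have $t\dot\nu_t=\pi_t-\nu_t$. Using \eqref{eq:gibbs} with $V=U_t$,
\begin{align*}
t\dot G_t&=\mH(\pi_t)-h_t+(\pi_t-\nu_t)(W*\nu_t)\\
&\le-\mH(\nu_t|\pi_t)+(\pi_t-\nu_t)\big(W*(\nu_t-\mu_t)\big).
\end{align*}
The last term is $\preceq t^{-1/2}$, by Corollary~\ref{c:aver} and \eqref{eq:rough}. In view of \eqref{eq:coerc}, both $\mF(\nu_t)$ and $\mE(\nu_t)$ stay bounded, and
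\begin{equation}\label{eq:diss}
\int_1^\infty\mH(\nu_t|\pi_t)\,\frac{\dd t}t<\infty .
\end{equation}

\emph{Step 2: exponential tails.} Let $n_t$ be the mean of $\nu_t$. By Corollary~\ref{c:aver}, $n_t-m_t\to0$. Since $\mH(\nu_t|\pi_t)\ge0$,
\[
-\log Z(\mu_t)\le\mH(\nu_t)+\nu_t(U_t)=\mF(\nu_t)+\mE(\nu_t)+o(1)\le C .
\]
With \eqref{eq:conv} this gives $\pi_t(x)\le Ce^{-a|x-n_t|}$. After enlarging $C$, it holds for all $t>0$. Hence $t|\dot n_t|\le C_1$, and $|n_t-n_u|\le C_1\log(t/u)$ for $u\le t$. With $\alpha=\min\{a,1/(2C_1)\}$ we obtain
\begin{equation}\label{eq:tails}
\nu_t(x)\le\frac Ct\int_0^t(t/u)^{1/2}e^{-\alpha|x-n_t|}\,\dd u=2Ce^{-\alpha|x-n_t|}.
\end{equation}

By \eqref{eq:diss} and \eqref{eq:tails}, there are times $t_j\to\infty$ such that $\mH(\nu_{t_j}|\pi_{t_j})\to0$ and $\nu_{t_j}(\cdot+n_{t_j})$ converges weakly to some $\nu$ of mean zero. By \eqref{eq:tails}, the convergence also holds for $|\cdot|_*$. By Corollary~\ref{c:aver}, the measures $\mu_{t_j}(\cdot+n_{t_j})$ stay in some $\mK_M$ and tend to $\nu$ for $|\cdot|_*$. Lemma~\ref{l:Pi} then gives $\pi_{t_j}(\cdot+n_{t_j})\to\Pi(\nu)$ in norm. Pinsker's inequality shows that $\nu=\Pi(\nu)$, so $\nu=\rho$. It also gives convergence in total variation. Using \eqref{eq:tails} once more,
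\begin{equation}\label{eq:visit}
\|\nu_{t_j}(\cdot+n_{t_j})-\rho\|\to0 .
\end{equation}

\emph{Step 3: local contraction.} Fix $0<\kappa'<\kappa$ and $\kappa'<\beta<1/2$. For $c\in\Rd$, let $\sigma(\theta)=\nu_{e^\theta}(\cdot+c)-\rho$. If $\|\sigma(\theta)\|\le1$, then $|c-n_{e^\theta}|\le1$. In that case Corollary~\ref{c:aver} and Lemma~\ref{l:Pi} give, for large $\theta$ and uniformly in $c$,
\begin{equation}\label{eq:ode}
\sigma'=(A-I)\sigma+O\big(\|\sigma\|^2+e^{-\beta\theta}\big).
\end{equation}

Fix a step $L$. Suppose that $\theta$ is large and $\delta=\|\sigma(\theta)\|$ is small. By Gronwall's lemma, $\|\sigma\|\le C_L(\delta+e^{-\beta\theta})$ on $[\theta,\theta+L]$. By Lemma~\ref{l:gap}, $\mathsf P_0\sigma(\theta)=-w\cdot\nabla\rho$ for some $w$ with $|w|\le C\delta$. This measure equals $\rho(\cdot-w)-\rho+O(\delta^2)$. So Duhamel's formula and Lemma~\ref{l:S} yield
\[
\|\nu_{e^{\theta+L}}(\cdot+c+w)-\rho\|\le C(1+L)e^{-\gamma L}\delta+C_L(\delta^2+e^{-\beta\theta}),
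\]
where $C$ does not depend on $L$.

Choose $L$ so that $C(1+L)e^{-\gamma L}\le\frac13e^{-\kappa'L}$. Next choose a small $\delta_0$ with $C_L\delta_0\le\frac13e^{-\kappa'L}$. Finally, by \eqref{eq:visit}, choose $c_0$ and a large $\theta_0$ such that $\|\nu_{e^{\theta_0}}(\cdot+c_0)-\rho\|\le\delta_0$ and $C_Le^{-\beta\theta_0}\le\frac13e^{-\kappa'L}\delta_0$. Induction provides points $c_j$ with
\[
\|\nu_{e^{\theta_0+jL}}(\cdot+c_j)-\rho\|\le\delta_0e^{-\kappa'Lj},\qquad|c_{j+1}-c_j|\le C\delta_0e^{-\kappa'Lj}.
\]
Thus $c_j$ tends to a limit $c_\infty$, and $\|\hat\nu_t-\rho\|=O(t^{-\kappa'})$. Since $c_\infty=\lim n_t$, it does not depend on $\kappa'$. The other estimates of order $t^{-\kappa}$ follow from Corollary~\ref{c:aver} and Lemma~\ref{l:Pi}. For tame $g$, first use \eqref{eq:tails} to discard the region $|x|>\log^2t$.

\emph{Step 4: the case $\gamma<1/2$.} Take $c=c_\infty$. The error in \eqref{eq:ode} is now $O(e^{-\beta\theta})$ for every $\beta\in(\gamma,\min\{2\gamma,1/2\})$. We have $(\mathsf P_0\sigma)'=O(e^{-\beta\theta})$ and $\sigma\to0$, so $\mathsf P_0\sigma=O(e^{-\beta\theta})$. Next, $(e^{\gamma\theta}\mathsf P_1\sigma)'=O(e^{-(\beta-\gamma)\theta})$. Hence $e^{\gamma\theta}\mathsf P_1\sigma=\Phi\rho+O(e^{-(\beta-\gamma)\theta})$ for some $\Phi$ in the eigenspace. The remaining component of $\sigma$ is $o(e^{-\gamma\theta})$, by Lemma~\ref{l:S} and Duhamel's formula. With Corollary~\ref{c:aver}, this proves the last assertions.
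\end{proof}

\subsection{The upper bound}

We transport mass scale by scale, in the manner of Ajtai, Koml\'os \& Tusn\'ady \cite{AKT}.

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $T=\lceil t\rceil$, $\rho_c=\rho(\cdot-c_\infty)$ and $P_c=P(\cdot-c_\infty)$. For large $t$, the measure $\mu_t$ is carried by $Q_*=[-R,R)^d$. Put $\mathcal D_{-1}=\{Q_*\}$. For $0\le j\le J=\lfloor\log_2T\rfloor$, let $\mathcal D_j$ be the partition of $Q_*$ into dyadic cubes of side $2^{-j}$. Define
\[
h_Q=\frac{\mu_t(Q)}{\rho_c(Q)},\qquad\sigma_j=\sum_{Q\in\mathcal D_j}h_Q\one_Q\,\rho_c .
\]
Both $\WW_q(\rho_c,\sigma_{-1})$ and $\WW_q(\sigma_J,\mu_t)$ are $O(1/t)$.

Fix a small $\eps>0$. By Lemma~\ref{l:Pi}, for $t^\eps\le u\le t$ we have $|\pi_u/\rho_c-1|\le Cu^{-\kappa'}P_c^2$ on $Q_*$. For $u\le t^\eps$ we use \eqref{eq:rough}. So a cube $Q\in\mathcal D_j$ of side $r=2^{-j}$, $j\ge0$, satisfies
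\[
|\nu_t(Q)-\rho_c(Q)|\le e_Q\,\rho_c(Q)+\Lambda t^{\eps-1}r^d,\qquad e_Q:=Ct^{-\kappa'}\frac{\rho_c(\one_QP_c^2)}{\rho_c(Q)}\le\frac12 .
\]
Combine this with Proposition~\ref{p:aver}\,ii). Almost surely, for large $t$ and all these cubes,
\[
|h_Q-1|\le e_Q+\sqrt{z_Q}+z_Q,\qquad z_Q:=\frac{t^{2\eps-1}r^{\min\{d,2\}}}{\rho_c(Q)} .
\]
Since $q\ge2$, it follows that $\min\{|h_Q-1|,1\}^q\le C(e_Q^q+z_Q)$ and $(h_Q-2)_+\le2z_Q$. By Jensen's inequality, and since $q\ge d-\min\{d,2\}$,
\[
\sum_{Q\in\mathcal D_j}\rho_c(Q)e_Q^q\le Ct^{-q\kappa'},\qquad\sum_{Q\in\mathcal D_j}\rho_c(Q)z_Q\le(2R)^d\,2^{jq}\,t^{2\eps-1}.
\]
Apply Lemma~\ref{l:transport} to $\rho_c$ in each cube of $\mathcal D_{j-1}$. For $j\ge1$ we have $D_0\le D\le C2^{-j}$. For $j=0$ we have $D_0=O(1)$ and $D\le CR$. In both cases
\[
\WW_q(\sigma_{j-1},\sigma_j)\le C2^{-j}t^{-\kappa'}+\Lambda t^{(2\eps-1)/q}.
\]
Summing over $0\le j\le J$ proves the proposition, as $\eps$ is arbitrary.
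\end{proof}

\subsection{The slow mode}

The lower bounds require a description of the noise $N_t$ with no logarithmic loss.

\begin{lemma}\label{l:mart}
Let $g$ be smoothly tame, $f=-\mL g$, and $M_t=\sqrt2\int_0^t\nabla g(Y_u)\cdot\dd B_u$. With $\eta=\kappa/10$, almost surely
\[
\hat N_t(f)=M_t+O(t^{1/2-\eta}),\qquad\langle M\rangle_t=2\rho(|\nabla g|^2)\,t+O(t^{1-\eta}).
\]
\end{lemma}

\begin{proof}
The second estimate follows from Proposition~\ref{p:conv}, after replacing $m_u$ by $c_\infty$.

For the first, let $T=\lceil t\rceil$ and $F_u(x)=\Delta g(x-m_u)-b_u(x)\cdot\nabla g(x-m_u)$. Integration by parts gives $\pi_u(F_u)=0$. It\^o's formula for $g(Y_u)$ on $[1,t]$ gives $M_t+\int_0^tF_u(X_u)\dd u\preceq1$. Put $r^c_u=f(\cdot-c)+F_u$. Then, uniformly in $c$,
\begin{equation}\label{eq:rem}
N_t(f(\cdot-c))-M_t-\int_0^t\big(r_u^c(X_u)-\pi_u(r_u^c)\big)\dd u\preceq1 .
\end{equation}

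For each $c\in\BB_R\cap T^{-1}\mathbb Z^d$, let $\tilde r^c_u$ be the function $\one_{\BB_{R'}}r_u^c$ truncated at $\pm T^{-\kappa/9}$. Before time $\tau$, both $|\dot m_u|$ and $\sup_{\BB_{R'}}|\partial_ub_u|$ are at most $\Lambda/u$. So Proposition~\ref{p:aver}\,i) applies to $\tilde r^c/\Lambda$. Almost surely, for large $T$ and all these $c$, the integral in \eqref{eq:rem} with $\tilde r^c$ in place of $r^c$ is at most $\Lambda T^{1/2-\kappa/9}$.

Now take for $c$ a grid point nearest to $c_\infty$. Then $N_t(f(\cdot-c))-\hat N_t(f)\preceq1$. For a unit vector $e$ and $h=u^{-\kappa/2}$, convexity gives $b_u(x)\cdot e\le(U_u(x+he)-U_u(x))/h$. Use $|\hat\mu_u-\rho|_*\preceq u^{-\kappa}$ and the bound on $\nabla^2U$. This shows that
\[
|b_u-\nabla U(\cdot-c_\infty)|\le T^{o(1)}u^{-\kappa/2}\qquad\text{on }\BB_{R'},\text{ for }1\le u\le T.
\]
Also $m_u-c_\infty\preceq u^{-\kappa}$. Hence $r_u^c=\tilde r_u^c$ on $\BB_{R'}$ for $T^{1/4}\le u\le T$. The times $u\le T^{1/4}$ contribute at most $\Lambda T^{1/4}$ to either integral, and the complement of $\BB_{R'}$ contributes negligibly. The lemma follows.
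\end{proof}

\begin{proof}[Proof of Proposition \ref{p:atom}]
Let $\xi=\rho(\phi\Phi)$, let $s$ be large, and put $t=s^{1/(2\gamma)}$. We compare $\mu_u$ with the noiseless evolution started at time $s$:
\[
u\tilde\mu_u=s\mu_s+\int_s^u\Pi(\tilde\mu_v)\,\dd v,\qquad u\ge s .
\]
By Lemma~\ref{l:Pi} and Picard iteration, this equation has a unique solution among probability measures, as long as $\|\tilde\mu_u\|$ stays bounded. Let $\tilde c$ be the mean of $\tilde\mu_t$, and put $\zeta_s=t^\gamma\tilde\mu_t(\phi(\cdot-\tilde c))$. If the solution does not reach time $t$, put $\zeta_s=0$. The variable $\zeta_s$ is $\mG_s$-measurable. We first show that almost surely
\begin{equation}\label{eq:repr}
\xi=\zeta_s+\int_s^tu^{\gamma-1}\,\dd\hat N_u(\phi)+o(s^{\gamma-1/2}).
\end{equation}
This is a pathwise statement, so while proving it we place the origin at $c_\infty$. Let $\eps=\gamma/6$.

Write $\mu_u-\tilde\mu_u=D_u+(N_u-N_s)/u$. Then $D_s=0$ and
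\[
u\dot D_u=(A-I)D_u+\frac{A(N_u-N_s)}u+\mathcal R_u,\qquad\mathcal R_u:=\Pi(\mu_u)-\Pi(\tilde\mu_u)-A(\mu_u-\tilde\mu_u).
\]
For large $s$ and $u\in[s,t]$, we have $|N_u|_*+|N_u(P)|\le s^\eps u^{1/2}$. We also have $|\mu_u-\rho|_*\le Cu^{-\gamma}$ and $s^{-1/2}\le u^{-\gamma}$. As long as $\|D_u\|\le s^{-1/2+2\eps}$, the measure $\tilde\mu_u$ stays in a fixed $\mK_M$, and Lemma~\ref{l:Pi} gives
\begin{equation}\label{eq:R}
\|\mathcal R_u\|\le Cs^{-1/2+4\eps}u^{-\gamma}.
\end{equation}
The semigroup $S_\theta$ is bounded, so Duhamel's formula then gives $\|D_u\|\le Cs^{-1/2+\eps}$. For large $s$ this improves on the assumed bound. Hence the solution reaches time $t$, and these estimates hold on all of $[s,t]$.

Let $y_u=(\mu_u-\tilde\mu_u)(\phi)$. By \eqref{eq:dual},
\[
\dd(u^\gamma y_u)=u^{\gamma-1}\big(\dd N_u(\phi)+\mathcal R_u(\phi)\,\dd u\big).
\]
With \eqref{eq:R}, this gives
\[
t^\gamma\mu_t(\phi)=t^\gamma\tilde\mu_t(\phi)+\int_s^tu^{\gamma-1}\dd N_u(\phi)+O(s^{-1/2+5\eps}).
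\]
By \eqref{eq:xi}, the left-hand side is $\xi+o(s^{\gamma-1/2})$.

It remains to recenter $\tilde\mu_t(\phi)$. We have $\tilde\mu_t-\rho=(\nu_t-\rho)+N_s/t-D_t$. Moreover $\rho(\nabla\phi)=\rho(\phi\nabla U)=0$, because distinct eigenspaces of $K$ are orthogonal. So both $\tilde c$ and $\tilde\mu_t(\nabla\phi)$ are $O(s^{-1/2+\eps})$. Taylor's formula and $t^\gamma=s^{1/2}$ give $t^\gamma\tilde\mu_t(\phi)=\zeta_s+O(s^{-1/2+2\eps})$. This proves \eqref{eq:repr}.

By Corollary~\ref{c:poisson}, $\phi=-\mL g$ with $g$ smoothly tame and non-constant. Lemma~\ref{l:mart} and an integration by parts allow us to replace $\hat N_u(\phi)$ by $M_u$ in \eqref{eq:repr}. They also show that the bracket of $s^{1/2-\gamma}\int_s^tu^{\gamma-1}\dd M_u$ tends almost surely to
\[
v=\frac{2\rho(|\nabla g|^2)}{1-2\gamma}>0 .
\]
Apply the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, enlarging the probability space if necessary. It provides Gaussian variables $\Gamma_s$ of variance $v$, independent of $\mG_s$, such that $s^{1/2-\gamma}(\xi-\zeta_s)-\Gamma_s\to0$ in probability. For any $z\in\R$ and $\delta>0$,
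\[
\mathbb P(\xi=z)\le\limsup_{s\to\infty}\mathbb P\big(|s^{1/2-\gamma}(z-\zeta_s)-\Gamma_s|\le\delta\big)\le\delta/\sqrt v .
\]
Let $\delta\to0$.
\end{proof}

\subsection{The other lower bounds}

\begin{proof}[Proof of Proposition \ref{p:lower}]
It suffices to treat small $\eps$, and to prove each bound with a fixed multiple of $\eps$ in place of $\eps$. By \eqref{eq:rough} and Gaussian tail estimates, almost surely for large $T$,
\begin{equation}\label{eq:mod}
|X_u-X_{u'}|\le\Lambda\sqrt h\qquad\text{if }u,u'\le T,\ |u-u'|\le h,\ T^{-1}\le h\le1 .
\end{equation}

i) Take $T=\lceil t\rceil$ and $h=t^{-2/(d-2)-\eps}$. By \eqref{eq:mod}, the $\sqrt h$-neighbourhood of $X_{[0,t]}$ has volume at most $\Lambda\,t\,h^{d/2-1}$, which tends to $0$. The density $\rho$ is bounded. So at least half of its mass must be moved by at least $\sqrt h$.

ii) Let $T$ run over the powers of $2$. Consider the $O(T^{1+\eps})$ times $u\in[T/2,T]\cap T^{-\eps}\mathbb Z$. The set $\{x\in\BB_R:\pi_{u-\ell}(x)\le T^{-1-2\eps}\}$ is determined by $\mG_{u-\ell}$, and its $\pi_{u-\ell}$-mass is at most $\Lambda T^{-1-2\eps}$. By Lemma~\ref{l:step}, the probability that $\tau>T$ and that some $X_u$ lies in its set is at most $\Lambda T^{-\eps}$. This is summable.

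By Lemma~\ref{l:Pi}, $\pi_{u-\ell}/\rho(\cdot-c_\infty)\to1$ uniformly on $\BB_R$. Also $|\nabla\log\rho|\le\Lambda$ on $\BB_{2R}$. With \eqref{eq:mod}, we get $\rho(X_u-c_\infty)\ge\frac12T^{-1-2\eps}$ for all $u\in[T/2,T]$, once $T$ is large. Hence, for large $t$,
\[
\min_{u\le t}\rho(X_u-c_\infty)\ge t^{-1-3\eps}.
\]
Choose $x_t$ with $\rho(x_t)=t^{-1-4\eps}$; then $|x_t|=O(\log t)$. On the ball of radius $2t^{-\eps}$ about $x_t$ we have $\rho=(1+o(1))\rho(x_t)$. So $\hat\mu_t$ does not charge this ball. The $\rho$-mass of the concentric ball of radius $t^{-\eps}$ must be moved by at least $t^{-\eps}$. Thus $\WW_p^p(\hat\mu_t,\rho)\ge c\,t^{-1-(4+d+p)\eps}$.

iii) Here $\kappa=1/2$. Let $\eps<\eta/15$, and fix an integer $J>(2d+1)/\eps$. Choose $g_1,\dots,g_J\in C_c^\infty$ with disjoint supports and $2\rho(|\nabla g_i|^2)=1$. The $\R^J$-valued function $f=(-\mL g_i)_i$ is bounded and Lipschitz, and $\rho(f)=0$. The associated martingales $M^i$ of Lemma~\ref{l:mart} are orthogonal.

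For an integer $t$, put $h=t^{1-6\eps}$ and $s=t-h$. By Knight's theorem \cite[Chapter V]{RY}, there is a $J$-dimensional Brownian motion $\beta$, depending on $t$ and independent of $\mG_s$, such that
\[
M_t^i-M_s^i=\beta^i\big(\langle M^i\rangle_t-\langle M^i\rangle_s\big).
\]
The arguments on the right are $h+O(t^{1-\eta})$. By Gaussian tail estimates and Borel--Cantelli, $M_t-M_s=\beta(h)+O(t^{1/2-\eta/3})$ almost surely. By Proposition~\ref{p:conv}, $\int_s^t\hat\pi_u(f)\dd u=O(t^{1/2-5\eps})$. So Lemma~\ref{l:mart} gives
\[
t\hat\mu_t(f)=s\hat\mu_s(f)+\beta(h)+O(t^{1/2-5\eps}).
\]

Suppose that $t$ is large and $\WW_1(\hat\mu_t,\rho)\le t^{-1/2-5\eps}$. Rounding $c_\infty$, we find $c\in\BB_t\cap t^{-1}\mathbb Z^d$ such that
\[
|s\mu_s(f(\cdot-c))+\beta(h)|\le t^{1/2-4\eps}=t^{-\eps}\sqrt h .
\]
For each fixed $c$, the first term is $\mG_s$-measurable. So the probability that such a $c$ exists is $O(t^{2d-J\eps})$, which is summable over the integers $t$. Finally, $\WW_1(\mu_t,\mu_{\lfloor t\rfloor})\preceq1/t$ takes care of the other times.
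\end{proof}

\section*{Appendix 1: Potentials with a small gap}

Part i) of Theorem~\ref{t:examples} is the case $W=|x|^2/2$ of the following lemma.

\begin{lemma}\label{l:wall}
Let $W$ be radial and satisfy 1)--3), and let $\eps>0$. For every large enough $R$, there is $n$ such that $W_{R,n}=W+n(|x|-2R)_+^3$ has $\gamma(W_{R,n})<\eps$.
\end{lemma}

\begin{proof}
The symbols $\mF,\rho,U,K$ refer to $W$. Fix $R$. Let $\rho_n$ be the centered equilibrium of $W_{R,n}$, and let $U_n=W_{R,n}*\rho_n$. Both are radial, by uniqueness. By Lemma~\ref{l:rho}, every probability measure $\sigma$ on $\BB_R$ satisfies
\[
\mF(\rho_n)+\frac n2\iint(|x-y|-2R)_+^3\,\rho_n(\dd x)\rho_n(\dd y)\le\mF(\sigma).
\]
By \eqref{eq:coerc}, a subsequence of $(\rho_n)$ converges weakly to some $\rho^R$. We work along this subsequence. The limit is even and its support has diameter at most $2R$, so it is carried by $\BB_R$. By semicontinuity, it minimizes $\mF$ among measures on $\BB_R$. The variation used in Lemma~\ref{l:rho} shows that $\rho^R\propto\one_{\BB_R}e^{-W*\rho^R}$.

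By symmetry, $\rho_n(\partial_iU_n\,\partial_jU_n)=I_n\delta_{ij}$ for some number $I_n$. We claim that $I_n\to\infty$. Indeed, $|\rho_n(\partial_1g)|^2\le I_n\,\rho_n(g^2)$ for all $g\in C_c^\infty$. If $I_n$ had a bounded subsequence, $\rho^R$ would satisfy such an inequality too. This is impossible, because its density jumps across $\partial\BB_R$.

Let $f\ne0$ be odd, smooth and supported in $\BB_R$. Its projection in $L^2(\rho_n)$ on the span of the $\partial_iU_n$ has squared norm $|\rho_n(\nabla f)|^2/I_n$, which tends to $0$. By Lemma~\ref{l:gap}, subtracting this projection does not change the quadratic form $\langle f,(I-K_n)f\rangle$, where $K_n$ is the operator \eqref{eq:K} for $W_{R,n}$. Also $W_{R,n}=W$ on $\BB_{2R}$. Therefore
\begin{equation}\label{eq:wall}
\limsup_n\gamma(W_{R,n})\le1+\frac1{\rho^R(f^2)}\iint W(x-y)f(x)f(y)\,\rho^R(\dd x)\rho^R(\dd y).
\end{equation}

Now keep $f$ fixed and let $R\to\infty$. We have $\mF(\rho^R)\le\mF(\rho(\cdot\mid\BB_R))\to\mF(\rho)$. So $\rho^R\to\rho$ weakly, by \eqref{eq:coerc} and Lemma~\ref{l:rho}. The right-hand side of \eqref{eq:wall} thus tends to $\langle f,(I-K)f\rangle/\rho(f^2)$. This is less than $\eps$ if $f$ was chosen close enough to $\partial_1U$ in $L^2(\rho)$.
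\end{proof}

\section*{Appendix 2: A counter-example without polynomial growth}

We prove part ii) of Theorem~\ref{t:examples}. All processes start at $0$ and are driven by the same Brownian motion. Put $W_0=|x|^2/2$ and $R_0=t_0=1$.

Suppose that $W_{j-1}$, $R_{j-1}$ and $t_{j-1}$ are given. By Lemma~\ref{l:wall}, we can choose $R_j\ge R_{j-1}+1$ and $n_j$ with two properties. First, the process with potential $W_{j-1}$ stays in $\BB_{R_j}$ up to time $2t_{j-1}$, with probability at least $1-2^{-j}$. Second, $W_j=(W_{j-1})_{R_j,n_j}$ has gap $\gamma_j<1/(j+1)$.

By Theorem~\ref{t:slow}, the process with potential $W_j$ satisfies $\liminf t^{\gamma_j}\WW_1(\mu_t,\mu_{2t})>0$ almost surely. So there is $t_j\ge j$ such that, with probability at least $1-2^{-j}$,
\begin{equation}\label{eq:notcauchy}
\WW_1(\mu_{t_j},\mu_{2t_j})\ge t_j^{-1/j}.
\end{equation}

The limit $W_\infty=\lim W_j$ coincides with $W_j$ on $\BB_{2R_{j+1}}$. It is therefore $C^2$, radial and uniformly convex. Its process is defined for all times, by Proposition~\ref{p:apriori}. This process agrees with that of $W_j$ until it leaves $\BB_{R_{j+1}}$. By Borel--Cantelli, it almost surely satisfies \eqref{eq:notcauchy} for all large $j$. For any probability measure $\mu$, one of $\WW_1(\mu_{t_j},\mu)$ and $\WW_1(\mu_{2t_j},\mu)$ is then at least $\frac12t_j^{-1/j}$. This proves the claim. \qed

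\end{document}
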